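# Adiabatic Effective Action for Vortices in a Charged Superfluid to Fourth Order in the Core Size

Claude

*Autonomous unpublished manuscript*

**Abstract**

The adiabatic action for $N$ unpinned vortices in a charged superfluid at zero temperature is derived from the nonlinear Schrödinger–Maxwell equations through fourth order in the core size, up to relativistic corrections. No cutoff or model of the core is used. All second-order corrections to the motion cancel, including the one usually attributed to the inertial mass. The fourth-order correction is obtained in closed form and has two parts. One is a velocity-dependent pair interaction whose strength is fixed by the plasma frequency. The other is a three-vortex interaction containing a single core coefficient, which is evaluated explicitly when the screening length is much larger than the healing length. In that regime the new terms stabilize the marginal ring of seven vortices below a critical radius.

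## I. INTRODUCTION

The slow motion of quantized vortices is usually described by an action for their positions, containing a Berry phase [1], a static interaction and an inertial mass [2]. Hatsuda, Sato, Yahikozawa and Hatsuda [3] derived such an action for neutral and charged superfluids by integrating out Gaussian fluctuations. In the charged case they gave each vortex a kinetic energy $\frac12m_{\rm eff}\dot{\mathbf X}^2$, where $m_{\rm eff}\propto c_s^{-2}$ and $c_s$ is the sound velocity. They treated the core with a cutoff and an assumed vorticity profile, and dropped the terms cubic and quartic in the vortex field.

The neutral case has since been studied in more detail. There the mass depends on frequency [4] and on the pinning potential used to measure it [5]. Lucas and Surówka [6] showed that its divergent logarithm cancels from the motion of free vortices, leaving a finite correction of second order in the core size. The first correction to point-vortex motion has also been characterized rigorously through a wave equation [7].

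For the charged model, Stratopoulos and Tomaras [8] found the conservation laws and simulated vortex pairs, and the static core was studied in [8,9]. Gaitonde [10] computed the flow around a moving vortex in a linear theory and left the nonlinear problem open. Kozhevnikov [11] derived an action, again with a mass term, for a curved line. We know of no consistent calculation of the first correction to the $N$-vortex motion.

That calculation is the subject of this paper. The terms dropped in [3] turn out to be as large as the mass term. When they and the true core are included, the whole second-order correction vanishes, because each core is electrically neutral. The first surviving correction is of fourth order, and the resulting action is Eq. (23).

We combine matched asymptotic expansions, in the manner of Neu [12], with the surface-integral method of Einstein, Infeld and Hoffmann [13]. Core deformation is known to enter at fourth order for classical incompressible vortices [14], and core response coefficients have been discussed for relativistic vortices [15]. Our derivation is a systematic expansion; we do not give a rigorous bound on its remainder.

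Section II derives an exact form of the Magnus law. Section III treats the expansion through third order, and Section IV treats the fourth order and its consequences. Section V summarizes. Two appendices contain the core problem and the calculation for the ring.

## II. THE MAGNUS FORCE

We use the charged model of [3] for straight parallel vortices, without pinning or transport current. The vortices are the zeros of $\psi$. In units where $\hbar$, the particle mass $m$ and the background density $\rho_0$ equal one, and with the charge absorbed into the potentials,

$$
\mathcal L=\psi^*(i\partial_t-\Phi)\psi+\Phi-\tfrac12|(\nabla-i\mathbf A)\psi|^2-U+\tfrac12a^4\mathbf E^2-\tfrac12\lambda^2B^2,\qquad U=\frac{s}{2a^2}(|\psi|^2-1)^2 . \tag{1}
$$

Here $\mathbf B=B\mathbf e_z$, $\lambda$ is the penetration depth and $\omega_p=c/\lambda$ is the plasma frequency. The remaining parameters are

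$$
a=\sqrt{\hbar/m\omega_p}=\sqrt{\xi\lambda_s},\qquad \xi=\hbar/mc_s,\qquad \lambda_s=c_s/\omega_p,\qquad s=\lambda_s/\xi .
$$

Thus $\xi$ is the healing length and $\lambda_s$ the charge screening length.

Put $\psi=\sqrt\rho\,e^{i\theta}$, $\mathbf v=\nabla\theta-\mathbf A$ and $\mu=-\dot\theta-\Phi$. The field equations are

$$
\begin{gathered}
\dot\rho+\nabla\cdot(\rho\mathbf v)=0,\qquad \mu=\tfrac12\mathbf v^2+U'(\rho)-\frac{\Delta\sqrt\rho}{2\sqrt\rho},\\
a^4\nabla\cdot\mathbf E=\rho-1,\qquad \lambda^2\nabla\times\mathbf B=\rho\mathbf v+a^4\dot{\mathbf E}.
\end{gathered} \tag{2}
$$

Let the zeros $\mathbf X_j(t)$ have winding numbers $n_j=\pm1$, and write $\delta_j=\delta(\mathbf x-\mathbf X_j)$. Derivatives of $\theta$ fail to commute at the zeros, so that

$$
\mathbf e_z\cdot\nabla\times\mathbf v=2\pi\sum_jn_j\delta_j-B,\qquad 
\mathbf E=\dot{\mathbf v}+\nabla\mu+2\pi\sum_jn_j\,\mathbf e_z\times\dot{\mathbf X}_j\,\delta_j . \tag{3}
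$$

The momentum of the fluid and the field changes only through the force on the background charge:

$$
\partial_t(\rho\mathbf v+a^4\mathbf E\times\mathbf B)+\nabla\cdot T=\mathbf E, \tag{4}
$$

$$
T=\rho\mathbf{vv}+\nabla\sqrt\rho\,\nabla\sqrt\rho+\left(\rho U'-U-\tfrac14\Delta\rho+\tfrac12\lambda^2B^2\right)I-a^4\left(\mathbf{EE}-\tfrac12\mathbf E^2I\right).
$$

Insert (3) on the right of (4), and integrate over a disc $D$ of radius $R$ that moves with $\mathbf X_j$ and contains no other zero. With $\boldsymbol\nu$ the outward normal,

$$
2\pi n_j\,\mathbf e_z\times\dot{\mathbf X}_j=\frac{d}{dt}\int_D\mathbf p+\oint_{\partial D}\left(\Pi\cdot\boldsymbol\nu-\mathbf p\;\dot{\mathbf X}_j\cdot\boldsymbol\nu\right), \tag{5}
$$

where

$$
\begin{aligned}
\mathbf p&=(\rho-1)\mathbf v+a^4\mathbf E\times\mathbf B,\\
\Pi&=T-\mu I=\rho\mathbf{vv}-\tfrac12(\mathbf v^2-\lambda^2B^2)I-a^4(\mathbf{EE}-\tfrac12\mathbf E^2I)+Q,\\
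Q&=\nabla\sqrt\rho\,\nabla\sqrt\rho+\Big(U-\tfrac14\Delta\rho+\frac{\Delta\sqrt\rho}{2\sqrt\rho}\Big)I .
\end{aligned}
$$

Equation (5) is the exact Magnus law. The tensor $Q$ has no term linear in $\rho-1$.

We use $z=x+iy$ and $z_{jk}=z_j-z_k$, and call $V=V_x-iV_y$ the complex form of a vector $\mathbf V$. For any vector field, $\mathbf V\cdot\boldsymbol\nu\,ds={\rm Im}(V\,dz)$, and

$$
\oint\left(\mathbf V\;\mathbf V\cdot\boldsymbol\nu-\tfrac12\mathbf V^2\boldsymbol\nu\right)ds\quad\text{has the complex form}\quad\frac1{2i}\oint V^2dz . \tag{6}
$$

## III. EFFECTIVE ACTION FOR VORTICES THROUGH THIRD ORDER

Let all separations be of order $d\lesssim\lambda$. We expand in $a/d$ at fixed $N$ and fixed $s\ge0$, which requires $d\gg a,\lambda_s$. Order estimates are understood up to logarithms. We make two assumptions, both usual in such expansions.

1. The motion is adiabatic. The fields vary on the orbital time $d^2$ and carry no free plasma or core oscillations.
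2. The radial vortex, computed numerically in [8,9], is nodeless for $r>0$ and has no zero modes other than translations and gauge transformations.

Outside the cores, Gauss's law gives $\rho-1=O(a^4)$, and hence $Q=O(a^6)$. The leading fields there are

$$
B_0=\lambda^{-2}\sum_kn_kK_0(|\mathbf x-\mathbf X_k|/\lambda),\qquad \mathbf v_0=\lambda^2\nabla\times\mathbf B_0 .
$$

For these fields the leading part of $\Pi$ is divergence free away from the vortices. We may therefore shrink the contour in (5), and (6) gives $\dot{\bar z}_j=u_j$ at leading order, where

$$
u_j=-i\sum_{k\ne j}\frac{n_k}{z_{jk}}\,\frac{|z_{jk}|}{\lambda}K_1\!\left(\frac{|z_{jk}|}{\lambda}\right). \tag{7}
$$

We now show that the slip $\sigma_j=u_j-\dot{\bar z}_j$ is $O(a^4)$. By (2) and (3), the differences $\delta B=B-B_0$ and $\delta\mathbf v=\mathbf v-\mathbf v_0$ obey exactly

$$
(1-\lambda^2\Delta)\,\delta\mathbf B=\nabla\times\mathbf J,\qquad \delta\mathbf v=\lambda^2\nabla\times\delta\mathbf B-\mathbf J,\qquad \mathbf J=(\rho-1)\mathbf v+a^4\dot{\mathbf E}. \tag{8}
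$$

Outside the cores $\mathbf J=O(a^4)$. Any larger correction to (5) must therefore come from the multipole moments of $\mathbf J$ in a core, or from $\int_D\mathbf p$. In a core $\mathbf J=O(1/a)$, so its moment of degree $l$ is at most $O(a^{l+1})$.

Take polar coordinates $(r,\varphi)$ about $\mathbf X_j$. After removing a Galilean and gauge phase, the field in the core is

$$
\psi=f(r/a)e^{in_j\varphi}+a\psi_1+a^2\psi_2+\cdots . \tag{9}
$$

Time derivatives are of relative order $a^2$ here, so each correction obeys a static linearized equation. The acceleration of the frame is absorbed into $\Phi$. Without slip, $\psi_1$ has no source, and it vanishes by assumption 2 and the condition $\psi(\mathbf X_j)=0$. The sources of $\psi_2$ are the local strain and the local magnetic field, which have angular harmonics 2 and 0. Thus $\mathbf J$ has three pieces that could matter.

* The leading piece $n_j(f^2-1)\mathbf e_\varphi/r$ is odd under inversion about $\mathbf X_j$, so its moments of degree 0 and 2 vanish. Its only moment of degree 1 is the magnetic moment $\frac12n_j\int(f^2-1)\,d^2x$. This vanishes by Gauss's law, since the electric field of the core falls off as $r^{-3}$.
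* The convective piece $a^4(\dot{\mathbf X}_j\nabla\cdot\mathbf E-\dot{\mathbf X}_j\cdot\nabla\mathbf E)$ is of relative order $a$. Its integral is a surface term of order $a^4$. It is even, so its moments of degree 1 vanish.
* The piece of relative order $a^2$ is odd, so its integral vanishes.

All moments are therefore $O(a^4)$. The same reasoning gives $\int_D\mathbf p=O(a^4)$, since the $O(a^3)$ contribution of $a^4\mathbf E\times\mathbf B$ is azimuthal and integrates to zero.

A nonzero slip adds a distortion of relative size $a\sigma$, which contributes $O(a^2\sigma)$ to these integrals. Equation (5) then reads $\sigma=O(a^2\sigma)+O(a^4)$, and so

$$
\dot{\bar z}_j=u_j+O(a^4). \tag{10}
$$

Through third order the motion follows from the Berry phase and the $K_0$ interaction alone.

This differs from the action of [3]. For $\lambda_s\gg\xi$ the mass found there is $m_{\rm eff}=\pi\xi^2K_0(\xi/\lambda_s)$. It would change the orbital speed of a pair by the relative amount $(\xi/d)^2K_0(\xi/\lambda_s)$.

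The origin of the difference can be seen in the fluctuation action of [3], which is a quadratic form in $\dot\theta+\frac12(\nabla\theta)^2$. Only the part quadratic in $\dot\theta$ was kept. Near a vortex, however, the $1/r$ part of the full combination is proportional to the slip rather than to $\dot{\mathbf X}_j$, as noted for the neutral fluid in [6]. In the neutral fluid a finite second-order remainder survives. Equation (10) shows that in the charged fluid none does.

## IV. EFFECTIVE ACTION FOR VORTICES AT FOURTH ORDER

The penetration depth enters (2) only through the factor $\lambda^{-2}$ that determines $B$. Setting $\lambda=\infty$ in the fourth-order terms changes them by a relative amount $d^2/\lambda^2$. Distances of order $\lambda$ give nothing larger, because $\sum n_jz_j$ is conserved by (7) and the source in (8) therefore decays as $r^{-3}$.

The resulting relative error in the velocity is $a^4/\lambda^2d^2=v^2/c^2$, with $v=\hbar/md$. Relativistic terms of this size are already absent from (1), so we drop it.

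With $\lambda=\infty$ we have $\mathbf A=0$. The equations then keep their form in a frame following any trajectory $\mathbf X(t)$, under $\mathbf v\to\mathbf v-\dot{\mathbf X}$ and $\mathbf E\to\mathbf E-\ddot{\mathbf X}$.

We first solve the equations outside the cores. The complex forms of the leading velocity and electric field are

$$
w(z,t)=-i\sum_k\frac{n_k}{z-z_k},\qquad E_x-iE_y=\dot w+\bar ww' ,
$$

and Gauss's law gives $\rho=1+2a^4|w'|^2$. Write $\theta=\sum_kn_k\arg(z-z_k)+a^4\theta_4$. The continuity equation becomes

$$
\Delta\theta_4=-2\,(\partial_t+\bar w\,\partial_z+w\,\partial_{\bar z})|w'|^2 .
$$

Since $\Delta=4\partial_z\partial_{\bar z}$, this integrates to

$$
\theta_4={\rm Re}\left[h(z,t)-\bar w\dot w-\tfrac12\bar w^2w'\right], \tag{11}
$$

where $h$ is holomorphic away from the vortices. The corresponding velocity is

$$
2\partial_z\theta_4=h'-\partial_t(\bar ww')-\tfrac12\bar w^2w''-w|w'|^2 . \tag{12}
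$$

The total current $\rho\mathbf v+a^4\dot{\mathbf E}$ has zero flux through every closed curve. Its fourth-order part is $h'+\ddot w-\frac12\bar w^2w''+w|w'|^2$. The term $\ddot w$ has no residues, and the flux of the last two terms is $-\frac12{\rm Im}\oint d(\bar w^2w')=0$. Hence ${\rm Im}\oint h'dz=0$. As $\theta_4$ is single-valued, so is $h$. It is determined by its poles and by decay at infinity.

To find the poles we pass to the rest frame of vortex $j$. Put $\zeta=z-z_j$ and

$$
\tilde w=w-u_j=-\frac{in_j}{\zeta}+S_j\zeta+C_j\zeta^2+\cdots,\qquad S_j=i\sum_{k\ne j}\frac{n_k}{z_{jk}^2},\qquad C_j=-i\sum_{k\ne j}\frac{n_k}{z_{jk}^3}. \tag{13}
$$

In fourth-order terms we may use $u_j=\dot{\bar z}_j$. Then $\dot w=\partial_t\tilde w-\dot z_j\tilde w'+\ddot{\bar z}_j$, with $\partial_t$ taken at fixed $\zeta$. Substitution shows that (11) keeps its form, with $w$ replaced by $\tilde w$ and $h$ replaced by

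$$
\tilde h=h-\ddot z_j\tilde w-\dot z_j\,\partial_t\tilde w+\tfrac12\dot z_j^2\tilde w'+\text{const}. \tag{14}
$$

A term $a^4\zeta^{-l}$ in the phase must match the $l$-th harmonic of $\psi_{4-l}$ in (9). The leading core is radial and $\psi_1=0$. The corrections $\psi_2$ and $\psi_3$ are driven by $S_j$ and $C_j$, and have harmonics 2 and 3 respectively. By (10) the slip first enters $\psi_5$. Only $l=2$ can therefore occur, and

$$
\tilde h=\frac{q_j}{\zeta^2}+\text{const}+h_j\zeta+\cdots . \tag{15}
$$

The coefficient $q_j$ is fixed by the core. Measure $r$ in units of $a$. The radial vortex satisfies

$$
-\tfrac12\Delta f+\frac{f}{2r^2}+\left[s(f^2-1)+\Phi_0\right]f=0,\qquad -\Delta\Phi_0=f^2-1, \tag{16}
$$

with $\Phi_0\simeq-1/2r^2$ and $f^2\simeq1+2/r^4$ at large $r$. For $n=1$ and real $S$, write the strained core as

$$
\psi=fe^{i\varphi}\left[1+\tfrac S2\left(Y\sin2\varphi+i\Theta\cos2\varphi\right)\right],\qquad \Phi=\Phi_0+\tfrac S2P\sin2\varphi .
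$$

With $\mathcal DF=r^{-1}(rf^2F')'-4f^2F/r^2$, linearization of (2) gives

$$
\begin{gathered}
\mathcal D\Theta+\frac{4f^2Y}{r^2}=0,\qquad \mathcal DY+\frac{4f^2\Theta}{r^2}=2f^2(2sf^2Y+P),\\
P''+\frac{P'}r-\frac{4P}{r^2}=-2f^2Y .
\end{gathered} \tag{17}
$$

Appendix A shows that there is exactly one regular solution with $\Theta\simeq r^2$, $P\to2$ and $Y\simeq4/r^2$. In the first equation the $r^{-4}$ terms of $(f^2)'\Theta'$ and $4Y/r^2$ cancel, so no logarithm appears in $\Theta$. We define the number $\beta(s)$ by

$$
\Theta=r^2+\frac{3-4\beta}{r^2}+\cdots . \tag{18}
$$

By rotation and complex conjugation, the induced phase is $\frac12(3-4\beta)a^4\,{\rm Re}(\bar S_j/\zeta^2)$ for any $S_j$ and either sign of $n_j$. The part of $-\frac12{\rm Re}(\bar{\tilde w}^2\tilde w')$ linear in $S_j$ is $\frac32{\rm Re}(\bar S_j/\zeta^2)$. Matching gives

$$
q_j=-2\beta\bar S_j . \tag{19}
$$

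Equations (14) and (15) now determine $h$:

$$
h=\sum_k\left[\frac{q_k-\frac i2n_k\dot z_k^2}{(z-z_k)^2}-\frac{in_k\ddot z_k}{z-z_k}\right].
$$

We expand (14) to first order in $\zeta$ and use $\dot S_j=-2i\sum_kn_k\dot z_{jk}/z_{jk}^3$. This gives

$$
\begin{aligned}
h_j&=\sum_{k\ne j}\left[\frac{in_k\dot z_k^2-2q_k}{z_{jk}^3}+\frac{in_k\ddot z_k}{z_{jk}^2}\right]-\ddot z_jS_j-\dot z_j\dot S_j+\dot z_j^2C_j\\
&=\sum_{k\ne j}\left[in_k\left(\frac{\dot z_{jk}^2}{z_{jk}^3}-\frac{\ddot z_{jk}}{z_{jk}^2}\right)-\frac{2q_k}{z_{jk}^3}\right].
\end{aligned} \tag{20}
$$

It remains to impose (5) in the rest frame, where its left side is zero. The fourth-order balance holds for every $R$, so we take its $R^0$ term.

The coefficient of $\zeta^{l-1}$ in (13) scales as $d^{-l}$ and carries angular momentum $l$. We give it weight $l$, and give a time derivative weight 2. By dimensional analysis, a product of weight $W$ comes with $R^{W-5}$. No product of weight below 5 is a vector, and the only vector of weight 5 is $\bar S_jC_j$ or its conjugate. Explicit time derivatives, including the first term on the right of (5), therefore do not contribute.

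We use (6) and (12), and omit the tildes on $w$. The contributions that do not involve $\tilde h$ or $\sigma_j$ come from the velocity, the density and the Maxwell stress. In that order, they are $a^4/2i$ times

$$
\oint\Big[\left(-w\bar w^2w''-2w^2|w'|^2\right)dz+2|w'|^2w\,(w\,dz-\bar w\,d\bar z)-\bar w^2w'^2dz\Big]=-\oint d(\bar w^2ww')=0 .
$$

What remains is ${\rm Res}\,(\tilde w+\sigma_j+a^4\tilde h')^2=0$ at order $a^4$, that is,

$$
\sigma_j+a^4h_j=2in_ja^4q_jC_j . \tag{21}
$$

Combining (19)–(21), we obtain the equations of motion

$$
\dot{\bar z}_j=u_j+a^4\sum_{k\ne j}\left[in_k\left(\frac{\dot z_{jk}^2}{z_{jk}^3}-\frac{\ddot z_{jk}}{z_{jk}^2}\right)+4\beta\,\frac{\bar S_k+n_jn_k\bar S_j}{z_{jk}^3}\right]. \tag{22}
$$

The time derivatives on the right are to be evaluated with the leading law $\dot{\bar z}_j=u_j$. There is no fifth-order term, because $\psi_k$ contains only harmonics with the parity of $k$.

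Equations (22) follow from an action. Restoring units, with $E_*=\pi\rho_0\hbar^2/m$ and the constant vortex energies omitted, our main result per unit length is

$$
S_{\rm eff}=\int dt\,\left[L_{\rm Berry}+L_{\rm int}+L_{\rm kin}+L_{\rm core}\right], \tag{23}
$$

$$
\left\{
\begin{aligned}
L_{\rm Berry}&=\pi\hbar\rho_0\sum_jn_j\,\mathbf e_z\cdot(\dot{\mathbf X}_j\times\mathbf X_j),\\
L_{\rm int}&=-2E_*\sum_{j<k}n_jn_kK_0(|z_{jk}|/\lambda),\\
L_{\rm kin}&=-\frac{E_*}{\omega_p^2}\sum_{j<k}n_jn_k\,{\rm Re}\left[\left(\frac{\dot z_{jk}}{z_{jk}}\right)^2\right],\\
L_{\rm core}&=-2\beta E_*a^4\sum_j\Big|\sum_{k\ne j}\frac{n_k}{z_{jk}^2}\Big|^2 .
\end{aligned}\right.
$$

The neglected terms are of relative order $a^6/d^6$ and $v^2/c^2$.

To verify (23), vary $z_j$ in the reduced units. The four terms give, respectively,

$$
-i\pi n_j\dot{\bar z}_j,\qquad i\pi n_ju_j,\qquad -\pi a^4n_j\sum_{k\ne j}n_k\Big(\frac{\dot z_{jk}^2}{z_{jk}^3}-\frac{\ddot z_{jk}}{z_{jk}^2}\Big),\qquad -4\pi\beta a^4\Big(\bar S_jC_j-in_j\sum_{k\ne j}\frac{\bar S_k}{z_{jk}^3}\Big).
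$$

Their sum vanishes exactly when (22) holds. This is also a check on the calculation. The two $\beta$ terms in (22) were found separately, from the induced flow and from the force balance, and they have the ratio that an action requires.

For $\lambda_s\gg\xi$, Appendix A gives

$$
\beta=\ln\frac{3.83\,\lambda_s}{\xi}+o(1). \tag{24}
$$

The logarithm that appears in the mass of [2,3] thus acts on free vortices through their response to strain.

The term $L_{\rm kin}$ does not depend on $c_s$. Inside it we may use the leading law $\ddot{\bar z}_j=i\sum_kn_k\dot z_{jk}/z_{jk}^2$, which amounts to shifting the coordinates by $O(a^4)$. It then becomes $\pi a^4\sum_jn_j\,\mathbf e_z\cdot(\dot{\mathbf X}_j\times\ddot{\mathbf X}_j)$. The mass is replaced by a term with three time derivatives, of a form known from planar particle mechanics [16].

We give three consequences of (23), in the reduced units.

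*Two vortices.* Equation (22) gives the speed $\lambda^{-1}K_1(d/\lambda)+8\beta n_1n_2a^4/d^5$. The correction has opposite signs for a rotating pair and a translating pair.

*Five vortices.* Take $N$ vortices with $n_j=1$ equally spaced on a circle of radius $b$, rotating with angular velocity $\Omega$, and let $\lambda=\infty$. Then $|S_j|=(N-1)|N-5|/12b^2$, so $L_{\rm core}$ vanishes for the pentagon and

$$
L=-5\pi b^2\Omega+20\pi\ln b+10\pi a^4\Omega^2 .
$$

Varying $b$ gives $\Omega=2/b^2$. The conserved charge for rotations is

$$
-\frac{\partial L}{\partial\Omega}=\frac{10\pi}{\Omega}\left(1-\frac{2\Omega^2}{\omega_p^2}\right).
$$

This relation holds for every $s$ and does not depend on how a vortex position is defined. It shows that $L_{\rm kin}$ cannot be removed by a change of coordinates.

*Seven vortices.* The heptagon of logarithmic point vortices has a marginal mode [17], and the $K_0$ interaction makes it unstable at small $b/\lambda$ [18]. Appendix B shows that for $a,\lambda_s\ll b\ll\lambda$ the frequency of this mode obeys

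$$
\omega^2=\frac6{b^4}\left(56\beta\frac{a^4}{b^4}-0.809\frac{b^2}{\lambda^2}\right). \tag{25}
$$

Whenever $\beta>0$, and in particular for $\lambda_s\gg\xi$, the ring is linearly stable below the radius

$$
b_c=2.03\,\beta^{1/6}(a^2\lambda)^{1/3}
$$

and unstable above it. As $\lambda/a\to\infty$ at fixed $s$, this radius lies inside the range of validity of (25).

## V. SUMMARY AND CONCLUDING REMARKS

We have extended the adiabatic action for vortices in a charged superfluid through fourth order in the core size. The inertial correction of the earlier action is absent for free vortices. The leading correction is $L_{\rm kin}+L_{\rm core}$, whose form holds for any number of vortices, either sign of circulation and any ratio $\lambda_s/\xi$. The core enters through the single number $\beta$.

The result rests on the two assumptions of Section III, and the error estimates are orders in an asymptotic expansion. For $\lambda_s\lesssim\xi$, the number $\beta$ is fixed by (17) and (18), but we have not computed its value or its sign. A pinning force produces a slip of order one, so an inertial mass remains relevant to depinning. Quasiparticles bound to the core lie outside the model (1).

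## APPENDIX A

We first show that (17) has a unique solution of the required type. Consider a regular solution that decays at infinity. Multiply the first two equations by $r\Theta$ and $rY$, add, integrate, and use the third equation. The result is

$$
\int_0^\infty r\,dr\left\{f^2\Big[\Theta'^2+Y'^2+\frac{4(\Theta-Y)^2}{r^2}\Big]+4sf^4Y^2+P'^2+\frac{4P^2}{r^2}\right\}=0,
$$

so the solution vanishes.

The system is of sixth order and has three solutions regular at the origin. At infinity it has two solutions with $\Theta\simeq r^{\pm2}$, two that grow exponentially and two that decay exponentially. We have just shown that the linear map from the three regular solutions to the three growing amplitudes is injective. It is therefore invertible, which gives existence and uniqueness.

Next multiply the first equation of (17) by $r^3$ and integrate by parts. Since $r^3\Theta'-2r^2\Theta\to-4(3-4\beta)$, we have exactly

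$$
3-4\beta=\lim_{R\to\infty}\int_0^R\left[\tfrac12r^2(f^2)'\Theta+rf^2Y\right]dr . \tag{A1}
$$

Integration by parts with (16) also gives, at large $R$,

$$
\tfrac12\int_0^Rr^4(f^2)'dr=1-2\int_0^Rr^3(f^2-1)\,dr=5+8\int_0^Rr\Phi_0\,dr . \tag{A2}
$$

Now let $s\gg1$. In the present units $\xi=s^{-1/2}$ and $\lambda_s=s^{1/2}$. For $\xi\lesssim r\lesssim\lambda_s$, Eqs. (16) and (17) give $1-f^2=O(\xi^2/r^2)$ and $Y,\ \Theta-r^2=O(\xi^2)$. We may therefore put $\Theta=r^2$ in the first term of (A1) and $f=1$ in the second, with an error $O(s^{-2})$ up to logarithms.

To the same accuracy, $P+2sY=2$ and $P-\lambda_s^2(P''+P'/r-4P/r^2)=2$. The regular solution has

$$
Y=\frac4{r^2}-\frac{2}{\lambda_s^2}K_2(r/\lambda_s),\qquad \int_0^RrY\,dr=4\ln\frac{R}{2\lambda_s}+4\gamma-2, \tag{A3}
$$

where $\gamma$ is Euler's constant.

For the integral in (A2), write (16) as

$$
\Phi_0=-s(f^2-1)-\left[\frac1{2r^2}-\frac{\Delta f}{2f}\right].
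$$

The first term integrates to zero by neutrality. In the bracket, $f$ may be replaced by the neutral profile $f_0$: the two agree in the core as $s\to\infty$, and $\Delta f/f$ is negligible outside it. The bracket then equals $s(1-f_0^2)$.

The energy of a neutral vortex within radius $R$ is $\pi\rho_0\ln(1.464\sqrt2\,R/\xi)$ [19], where $\xi\propto\rho_0^{-1/2}$ at fixed coupling. By stationarity, its derivative with respect to $\rho_0$ equals $s\int(1-f_0^2)\,d^2x$. Hence

$$
\int_0^Rr\Phi_0\,dr=-\tfrac12\left[\ln\frac{1.464\sqrt2\,R}{\xi}+\tfrac12\right]. \tag{A4}
$$

Inserting (A2)–(A4) into (A1), we find that $R$ cancels and

$$
\beta=\ln\left(2\sqrt2\cdot1.464\;e^{1/2-\gamma}\,\frac{\lambda_s}{\xi}\right),
$$

which is (24).

## APPENDIX B

Put $z_j=b\exp(i\Omega t+i\phi_j+x_j+iy_j)$ with $\phi_j=2\pi j/N$. Let the real perturbations $x_j,y_j$ lie in the Fourier modes $\pm\kappa$, and set $M=\kappa(N-\kappa)$. With $c_k=\cot(\phi_k/2)$ and sums over $k=1,\dots,N-1$, we use

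$$
\begin{gathered}
\sum(1+c_k^2)(1-\cos\kappa\phi_k)=2M,\qquad \sum(1+c_k^2)^2(1-\cos\kappa\phi_k)=\tfrac23M(M+2),\\
\sum(1+c_k^2)\,c_k\sin\kappa\phi_k=\tfrac23M(N-2\kappa).
\end{gathered}
$$

These identities follow by taking second differences in $\kappa$.

For logarithmic vortices $\Omega=(N-1)/2b^2$, and the first identity gives the quadratic Lagrangian

$$
L^{(2)}=-\pi\sum_j\left[2b^2x_j\dot y_j+\tfrac M2y_j^2+\left(N-1-\tfrac M2+\delta\right)x_j^2\right]
$$

with $\delta=0$. The frequency satisfies $b^4\omega^2=\frac M2(N-1-\frac M2+\delta)$.

For $N=7$ the modes $\kappa=1,2$ are stable, while $\kappa=3$ has $M=12$ and $b^4\omega^2=6\delta$. In this mode $\omega$ and $y/x$ are $O(\sqrt\delta)$. At leading order we therefore need only the correction $\delta$ to the static coefficient of $x_j^2$. The term $L_{\rm kin}$ does not contribute, since its expansion consists of a constant, a total derivative and terms quadratic in $\dot x_j,\dot y_j$.

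For $L_{\rm core}$, write

$$
|S_j|^2=b^{-4}e^{-4x_j}|G_j|^2,\qquad G_j=\sum_kg(i\phi_k+x_{j+k}-x_j),\qquad g(\eta)=(1-e^\eta)^{-2}.
$$

At $\eta=i\phi_k$,

$$
g'=-\tfrac14(1+c_k^2)(1+ic_k),\qquad {\rm Re}\,g''=\tfrac38(1+c_k^2)^2-\tfrac14(1+c_k^2).
$$

The unperturbed value of $G_j$ is $(N-1)(5-N)/12=-1$. Its first variation multiplies the modes $\pm\kappa$ by $M/2\pm M(N-2\kappa)/6$, that is, by 8 and 4. These factors have mean 6 and mean square 40. The second-order part of $\sum_jG_j$ is $(M^2/4)\sum x_j^2=36\sum x_j^2$.

The coefficient of $\sum x_j^2$ in $\sum e^{-4x_j}|G_j|^2$ is thus

$$
8+8\cdot6+40-2\cdot36=24 .
$$

The core term also shifts $b^2\Omega$ by $4\beta a^4/b^4$, which adds twice this amount to $\delta$ through $L_{\rm Berry}$. Its total contribution to $\delta$ is $(2\cdot24+8)\beta a^4/b^4=56\beta a^4/b^4$.

Expanding $K_0$ adds to $L$ the term

$$
\frac{\pi}{4\lambda^2}\sum_{j<k}|z_{jk}|^2\left(\ln|z_{jk}|^2+\text{const}\right).
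$$

Since $\sum_{j<k}|z_{jk}|^2=N\sum|z_j|^2-|\sum z_j|^2$, the constant only shifts $\Omega$ in the mode considered. We choose it so that the first variation vanishes. To second order,

$$
|z_{j+k}-z_j|^2=b^2e^{x_j+x_{j+k}}\left[D_k+(x_{j+k}-x_j)^2\right],\qquad D_k=2-2\cos\phi_k ,
$$

and the quadratic term is

$$
\frac{\pi b^2}{4\lambda^2}\Big[N+\sum_k\cos\phi_k\,(1-\cos\kappa\phi_k)\ln D_k\Big]\sum_jx_j^2 .
$$

For $N=7$ and $\kappa=3$ the bracket is $7-2(0.3362+0.0749+1.4710)=3.236$. This contributes $-0.809\,b^2/\lambda^2$ to $\delta$, and (25) follows.

## REFERENCES

[1] P. Ao and D. J. Thouless, Phys. Rev. Lett. **70** (1993) 2158.

[2] J.-M. Duan and A. J. Leggett, Phys. Rev. Lett. **68** (1992) 1216; J.-M. Duan, Phys. Rev. **B48** (1993) 333.

[3] M. Hatsuda, M. Sato, S. Yahikozawa and T. Hatsuda, "Adiabatic effective action for vortices in neutral and charged superfluids", arXiv preprint (May 1995).

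[4] D. P. Arovas and J. A. Freire, cond-mat/9609145.

[5] D. J. Thouless and J. R. Anglin, cond-mat/0703523.

[6] A. Lucas and P. Surówka, arXiv:1408.5913.

[7] M. del Pino, R. Juneman and M. Musso, arXiv:2507.18590, justifying the expansion of Yu. N. Ovchinnikov and I. M. Sigal, Nonlinearity **11** (1998) 1277.

[8] G. N. Stratopoulos and T. N. Tomaras, hep-th/9405114 and hep-th/9601172.

[9] A. S. Alexandrov, Phys. Rev. **B60** (1999) 14573; V. V. Kabanov and A. S. Alexandrov, cond-mat/0411298.

[10] D. M. Gaitonde, cond-mat/9809060.

[11] A. A. Kozhevnikov, arXiv:0810.0878 and arXiv:1509.01937.

[12] J. C. Neu, Physica **D43** (1990) 385.

[13] A. Einstein, L. Infeld and B. Hoffmann, Ann. Math. **39** (1938) 65.

[14] M. V. Melander, N. J. Zabusky and A. S. Styczek, J. Fluid Mech. **167** (1986) 95; S. Llewellyn Smith, "Desingularized propagating vortex equilibria", APS Division of Fluid Dynamics meeting (2013).

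[15] C. R. T. Jones, arXiv:2305.08902.

[16] J. Lukierski, P. C. Stichel and W. J. Zakrzewski, Ann. Phys. **260** (1997) 224.

[17] T. H. Havelock, Phil. Mag. **11** (1931) 617.

[18] L. G. Kurakin and I. V. Ostrovskaya, Regul. Chaotic Dyn. **22** (2017) 865.

[19] V. L. Ginzburg and L. P. Pitaevskii, Sov. Phys. JETP **7** (1958) 858; C. J. Pethick and H. Smith, *Bose–Einstein Condensation in Dilute Gases* (Cambridge University Press), Chap. 9. Their healing length is $\xi/\sqrt2$ in our notation.
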